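\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\title[Square-zero symplectic derivations]
{Square-zero symplectic derivations of free Lie superalgebras and Kontsevich's characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
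\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
By a construction of Kontsevich, a finite dimensional cyclic $C_\infty$-algebra has characteristic classes in $H^d(\Out F_n)$. More generally, it carries operations indexed by the homology of the moduli spaces of graphs of rank $n$ with $s$ leaves. Assuming only that the binary product is nilpotent, we prove for every $\varepsilon>0$ that these vanish when $d\le(1-\varepsilon)(2n+s)$ and $2n+s$ is large. As an application, the characteristic classes vanish on the generalized Morita classes of all odd-valent graphs. We also construct such an algebra with non-zero operations in infinitely many degrees.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}\label{sec:intro}

Kontsevich \cite{k1,k2} identified the stable homology of the Lie algebra of symplectic derivations of a free Lie algebra in terms of the cohomology of the groups $\Out F_n$. Two ways of producing classes come with this identification.

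The first uses abelian quotients of the Lie algebra. Morita \cite{m93,m06} associated in this way a homology class of some $\Out F_n$ to each connected odd-valent graph. This approach led to the study of the abelianizations by Morita, Sakasai and Suzuki \cite{mss} and by Conant, Kassabov and Vogtmann \cite{ckv1}.

The second, due to Kontsevich, produces cohomology classes from odd derivations of square zero. Its associative version yields all the Miller--Morita--Mumford classes \cite{igusa,mondello}, and its commutative version yields the weight systems of Lie algebras. It is thus the natural tool for showing that the classes of the first kind are non-trivial, as asked for in \cite[Problem 37]{m06}. In this paper we show that, in the Lie case, it is subject to a strong vanishing theorem.

To state the results, let $K$ be a field of characteristic $0$ and let $V$ be a finite dimensional super vector space over $K$ with an even symplectic form $\mu$. Let $\cL$ be the free Lie superalgebra on $V$ and let $\fh=\bigoplus_{k\ge0}\fh(k)$ be the Lie superalgebra of its symplectic derivations. A (minimal) {\it cyclic $C_\infty$-algebra} is an odd element
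\[
Q=Q_1+Q_2+\cdots,\qquad Q_k\in\fh(k),\qquad Q^2=0
\]
(see \cite{hl2}). The component $Q_k$ is dual to a $(k+1)$-ary operation on $A=\Pi V^*$, where $\Pi$ reverses the parity. In particular $Q_1$ makes $A$ a supercommutative associative algebra, not required to have a unit. We say that $Q$ {\it has nilpotent product} if this algebra is nilpotent, or equivalently has no non-zero idempotent. This is no condition on $Q_2,Q_3,\ldots$, and it holds for example if $Q_1=0$.

Put $\Gamma_{n,0}=\Out F_n$ and $\Gamma_{n,s}=F_n^{s-1}\rtimes\Aut F_n$ for $s\ge1$. We always assume $2n+s\ge3$ and take homology with coefficients in $K$. The group $H_d(\Gamma_{n,s})$ is zero for $d>2n+s-3$. Kontsevich's construction gives linear maps
\[
Z_Q:H_d(\Gamma_{n,s})\longrightarrow (V^{\otimes s})^* .
\]
For $s=0$ they are the {\it characteristic classes} of $Q$. For $s>0$ they are higher analogues of the operations of a commutative Frobenius algebra (compare \cite{bz}). Our main result is the following.

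\begin{thm}\label{thm:main}
Let $Q$ be a cyclic $C_\infty$-algebra with nilpotent product. For every integer $\ell\ge1$ there exists $N$ such that $Z_Q$ vanishes on $H_d(\Gamma_{n,s})$ whenever
\[
2n+s\ \ge\ \Big(1+\frac1\ell\Big)d+N .
\]
In particular, for any $\varepsilon>0$ and all large $n$, the characteristic class of $Q$ in $H^d(\Out F_n)$ is zero for every $d\le(2-\varepsilon)n$.
\end{thm}

Thus the classes vanish in asymptotically the whole range below the virtual cohomological dimension. The only earlier general bound known to us is the vanishing of the group $H^d(\Out F_n)$ itself for $0<d\le\frac45n-1$, which rests on work of Hatcher--Vogtmann \cite{hv1,hv2} and Galatius \cite{galatius} (see \cite{gvw}).

Theorem \ref{thm:main} has consequences in every rank and degree. Joining two leaves defines a {\it self-gluing} map $H_d(\Gamma_{n,s+2})\to H_d(\Gamma_{n+1,s})$; see Section \ref{sec:graph}, and \cite{chkv} for the topological form of such maps.

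\begin{thm}\label{thm:glue}
Let $Q$ be a cyclic $C_\infty$-algebra with nilpotent product.
\begin{itemize}
\item[(i)] For any $\alpha\in H_d(\Gamma_{n,2})$, the endomorphism of $V$ which corresponds to $Z_Q(\alpha)$ under $\mu$ is nilpotent.
\item[(ii)] $Z_Q$ vanishes on the image of every self-gluing map.
\item[(iii)] The characteristic classes of $Q$ vanish on the generalized Morita class of every connected odd-valent graph.
\end{itemize}
\end{thm}

The classes in (iii) include the Morita classes in $H_{4k}(\Out F_{2k+2})$. These are non-zero by recent work of Kupers, Miller and Patzt (see the introduction of \cite{gvw}).

One might expect an Engel type explanation of these theorems, namely that $Q$ is triangular in suitable coordinates. The next result shows that there is none. It also shows that the operations can survive in the top degree infinitely often, so that the constant $1+1/\ell$ in Theorem \ref{thm:main} cannot be replaced by any number smaller than $1$.

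\begin{thm}\label{thm:example}
There exists a cyclic $C_\infty$-algebra $Q$ of dimension $128$ with nilpotent product such that $Z_Q$ is non-zero on $H_{s-1}(\Gamma_{1,s})$ for every odd $s\ge3$.
\end{thm}

We should say what is not proved here. Our theorems concern Kontsevich's classes and do not bound the groups $H_d(\Out F_n)$, whose total dimension grows superexponentially \cite{bv}. We do not decide whether a characteristic class can be non-zero near the top degree. Algebras with idempotents are covered only in the cases of Remark \ref{rem:unit}.

The proof of Theorem \ref{thm:main} has two steps. In Section \ref{sec:onevertex} we turn a class of large codimension into a Chevalley--Eilenberg cocycle of $(\cL,Q)$ having many factors of bounded length. In Section \ref{sec:nil} we show that all such cocycles are exact, by using a nilpotence theorem of Mathew \cite{mathew}. Section \ref{sec:appl} combines the two steps and Section \ref{sec:example} gives the example.

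\section{The Lie graph complex and its cohomology}\label{sec:graph}

All complexes and algebras built from $V$ are $\Z/2$-graded, and the Koszul sign rule is understood. We write $\cL=\bigoplus_{j\ge1}\cL(j)$ and call $j$ the {\it length}. Put $\cL'=[\cL,\cL]$ and $\fg=\Der(\cL)\cong V\otimes\cL$, and let $\omega\in\cL(2)$ be the element dual to $\mu$. By definition $\fh=\{X\in\fg\mid X\omega=0\}$. We put $\fh^+=\bigoplus_{k\ge1}\fh(k)$.

Recall from \cite{k1,cv} that $\fh(k)$ is spanned by trivalent trees with $k+2$ legs labeled by $V$, modulo the anti-symmetry and IHX relations, and $\cL$ by rooted trees. The bracket of $\fh$ and its action on $\cL$ are given by pairing two legs by $\mu$ and joining them, in all possible ways. A tree in $\fh^+$ with one distinguished unlabeled leg is the same thing as a rooted tree in $\cL'$.

By a {\it tensor module} we mean a functor $M=\bigoplus_jM_j\otimes_{\mathfrak S_j}V^{\otimes j}$, with each $M_j$ finite dimensional, together with an action of $\fh^+$ given by formulas, independent of $V$, which apply $\mu$ to one leg of the derivation and one factor of $M$. Examples are $\fh$, $\fg$, $\cL'$, $\cL^{\otimes r}$ and the trivial module $V=\cL/\cL'$. We have exact sequences of tensor modules
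\begin{gather}
0\longrightarrow\fh\longrightarrow\fg\xrightarrow{\ X\mapsto X\omega\ }\cL'\longrightarrow0,\label{eq:hg}\\
\cdots\xrightarrow{\ \partial\ }\wedge^3\cL\xrightarrow{\ \partial\ }\wedge^2\cL\xrightarrow{\ \partial\ }\cL\longrightarrow V\longrightarrow0.\label{eq:ce}
\end{gather}
Here $\partial$ is the Chevalley--Eilenberg boundary, and \eqref{eq:ce} is exact because $\cL$ is free.

Let $V$ be purely even for the moment and let its dimension tend to infinity. By invariant theory, the coinvariants
\[
(\wedge^v\fh^+\otimes M\otimes V^{\otimes s})_{\mathrm{Sp}(V)}
\]
are spanned by graphs with $v$ {\it ordinary} vertices decorated by trees, one {\it special} vertex decorated by $M$, and $s$ numbered leaves. The Chevalley--Eilenberg boundary of $\fh^+$ contracts the edges which join an ordinary vertex to another ordinary vertex or to the special vertex.

\begin{definition}
We denote by $G_v(M)_{n,s}$ the subcomplex spanned by the connected graphs with first Betti number $n$, and by $(G^v(M)_{n,s},\delta)$ its dual. The corresponding cochain complex without a special vertex is denoted by $G^v_{n,s}$.
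\end{definition}

The functor $M\mapsto G^*(M)_{n,s}$ is exact, and $G^*_{n,s}=G^*(V)_{n,s-1}$ for $s\ge1$. The theorem of Kontsevich \cite{k1,cv}, extended to $s>0$ by Conant, Kassabov and Vogtmann \cite{ckv1,ckv2}, states that
\begin{equation}\label{eq:kont}
H^v(G^*_{n,s})\cong H_d(\Gamma_{n,s}),\qquad d=2n+s-2-v .
\end{equation}
We identify the two sides. Note that only $v\ge1$ occurs.

Now let $V$ be any symplectic super vector space. A cochain $\phi\in G^v(M)_{n,s}$ is a linear combination of patterns for contracting tensors by $\mu$. Hence it defines an invariant linear form $\phi_V$ on $\wedge^v\fh^+\otimes M\otimes V^{\otimes s}$, and $\phi\mapsto\phi_V$ commutes with the coboundaries. Let $Q$ be a cyclic $C_\infty$-algebra and fix $a\in V^{\otimes s}$ of pure parity. We put
\[
\phi^Q=\frac1{v!}\,\phi_V(Q,\ldots,Q;\ \cdot\ ;a)\ \in M^\vee,
\]
where $M^\vee$ is the graded dual of $M$. This is a finite sum. In the formula for the coboundary, the terms containing $[Q,Q]$ are zero, so that
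\begin{equation}\label{eq:eval}
(\delta\phi)^Q=\pm\, Q^*(\phi^Q),
\end{equation}
where $Q^*$ is the transpose of the action of $Q$ on $M$. For the same reason,
\[
Z_Q(\alpha)(a)=\frac1{v!}\,\alpha_V(Q,\ldots,Q;a)
\]
depends only on the class of a cocycle $\alpha\in G^v_{n,s}$. This is Kontsevich's map $Z_Q$ (see \cite{k2,hl1}).

Contracting two of the slots $V$ of a cocycle gives a cocycle. This defines the self-gluing map $H^v(G^*_{n,s+2})\to H^v(G^*_{n+1,s})$. Similarly, two cocycles are glued by taking their cup product and contracting one slot of each. The map $Z_Q$ carries these operations to the corresponding contractions of tensors.

\section{Reduction to graphs with one vertex}\label{sec:onevertex}

\begin{prop}\label{prop:acyclic}
We have $H_v(G_*(\cL^{\otimes r})_{n,s})=0$ for all $v>0$ and all $r,n,s\ge0$. The same holds for any direct summand of $\cL^{\otimes r}$, in particular for $\wedge^r\cL$.
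\end{prop}

\begin{proof}
We use induction on $2n+s$. If $r=0$, the special vertex is isolated, so a connected graph has no ordinary vertex. Let $r\ge1$ and consider the first of the $r$ rooted trees at the special vertex. There are four types of graphs.
\begin{itemize}
\item[(a)] This tree has at least two legs.
\item[(b)] It has one leg, which is joined to an ordinary vertex.
\item[(c)] It has one leg, which is joined to a leg of another of the $r$ trees.
\item[(d)] It has one leg, which is joined to a leaf.
\end{itemize}
Types (c) and (d) span subcomplexes. In the quotient by their sum, type (a) spans a subcomplex, and the component of the boundary from (b) to (a) contracts the distinguished edge. It is bijective, because an ordinary vertex with a distinguished leg is a rooted tree with at least two legs. Hence the quotient is acyclic.

The subcomplex (d) is a sum of $s$ copies of $G_*(\cL^{\otimes(r-1)})_{n,s-1}$. To describe (c), let $\star$ be a new generator annihilated by $\fh^+$. The part of the free Lie algebra on $V\oplus K\star$ which is linear in $\star$ is isomorphic to the enveloping algebra $U(\cL)$. Removing the distinguished loop therefore identifies (c) with a sum of $r-1$ copies of $G_*(U(\cL)\otimes\cL^{\otimes(r-2)})_{n-1,s}$. The symmetrization isomorphism $\bigoplus_j\Sym^j\cL\cong U(\cL)$ commutes with derivations. So $U(\cL)\otimes\cL^{\otimes(r-2)}$ is a direct sum of summands of tensor powers of $\cL$, and the induction hypothesis applies to both (c) and (d).
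\end{proof}

\begin{remark}
By Proposition \ref{prop:acyclic} and \eqref{eq:ce}, a class in $H_d(\Aut F_n)$ is represented by an invariant linear form on $\wedge^{2n-d}\cL$. This is an algebraic counterpart of the Degree Theorem of Hatcher and Vogtmann \cite{hv1}, by which a $d$-dimensional family of based graphs can be deformed until the base point has valence at least $2n-d$.
\end{remark}

Let
\[
\cS=\Sym(\Pi\cL^\vee)=\bigoplus_{r\ge0}(\wedge^r\cL)^\vee,\qquad D=\partial^*+Q^*
\]
be the Chevalley--Eilenberg cochain algebra of $(\cL,Q)$. It is an augmented commutative dg algebra. The operator $\partial^*$ preserves the total length of a monomial and adds one factor, while $Q^*$ lowers the total length and preserves the number of factors. Let $\cS^{\ge2}$ be the dg ideal spanned by the monomials with at least two factors.

\begin{lem}\label{lem:HS}
The inclusion of the constants and the generators of length one induces an isomorphism of algebras $K\oplus A\cong H(\cS)$. Moreover, $\partial^*:((\cL')^\vee,Q^*)\to\cS^{\ge2}$ is a quasi-isomorphism.
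\end{lem}

\begin{proof}
The filtration by total length is increasing, exhaustive and bounded below. The additive statements thus follow from the exactness of \eqref{eq:ce}. If $\xi,\xi'$ are generators of length one, then $\xi\xi'=\partial^*\zeta$ for a generator $\zeta$ of length two. Hence $\xi\xi'$ is cohomologous to $-Q_1^*\zeta$, which is the product of $\xi$ and $\xi'$ in $A$.
\end{proof}

\begin{prop}\label{prop:Phi}
Let $\alpha\in H_d(\Gamma_{n,s})$ and $a\in V^{\otimes s}$. Put $r=2n+s-d-1$ if $s\ge1$, and $r=2n-d$ if $s=0$. There exists a cocycle $\Phi\in\cS$ with the following properties.
\begin{itemize}
\item[(1)] Each monomial of $\Phi$ has $r$ factors and total length $r+d$.
\item[(2)] If $\Phi\in D(\cS^{\ge2})$, then $Z_Q(\alpha)(a)=0$.
\end{itemize}
\end{prop}

\begin{proof}
We represent $\alpha$ by a cocycle with $v=2n+s-2-d$ vertices.

(Case 1) Let $s\ge1$, so that $r=v+1$. It suffices to treat $a=x\otimes a'$ with $x\in V$: for general $a$ the argument below is applied to each term, and we only use the proposition for decomposable $a$ of pure parity. Regard $\alpha$ as an element of $G^v(V)_{n,s-1}$, and form $\phi^Q$ by means of $a'$. By Proposition \ref{prop:acyclic} we can choose successively $\phi_j\in G^{v-j}(\wedge^j\cL)_{n,s-1}$ for $1\le j\le v$ such that $\delta\phi_1$ is the pull-back of $\alpha$ to $\cL$ and
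\[
\delta\phi_j=\partial^*\phi_{j-1}\qquad(j\ge2).
\]
Put $\Phi=\partial^*\phi_v^Q$. By \eqref{eq:eval},
\[
D\phi_1^Q=\pm\alpha^Q+\partial^*\phi_1^Q,\qquad
D\phi_j^Q=\pm\partial^*\phi_{j-1}^Q+\partial^*\phi_j^Q\quad(j\ge2).
\]
Hence $\Phi$ is a cocycle cohomologous to the generator $\pm\alpha^Q$ of length one. If $\Phi$ is exact, then $\alpha^Q=0$ by Lemma \ref{lem:HS}, which gives (2). The cochain $\partial^*\phi_v$ lies in $G^0(\wedge^r\cL)_{n,s-1}$. The special vertex of a graph in this group has $2n+s-1=r+d$ legs, which gives (1).

(Case 2) Let $s=0$ and $a=1$, so that $r=v+2$. Regarding the last argument of $\alpha$ as a special vertex, and extending by zero on $\fh(0)$, we obtain $\alpha'\in G^{v-1}(\fh)_{n,0}$. It is a cocycle. Indeed $\delta\alpha'$ vanishes on special arguments in $\fh^+$ because $\delta\alpha=0$, and on those in $\fh(0)$ because $\alpha_V$ is invariant.

Using \eqref{eq:hg}, extend $\alpha'$ to $\beta\in G^{v-1}(\fg)_{n,0}$. Then $\delta\beta$ is the pull-back of a cocycle $\gamma\in G^v(\cL')_{n,0}$. Let $I\in\fg$ be the derivation which is the identity on $V$. We have $I\omega=2\omega$ and $[I,Q]=\sum_kkQ_k$. The degrees of the vertices of a graph in $G^v_{n,0}$ add up to $2n-2$. Therefore \eqref{eq:eval} gives
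\begin{equation}\label{eq:euler}
2\gamma^Q(\omega)=(\delta\beta)^Q(I)=\pm\,\alpha'^{\,Q}\Big(\sum_kkQ_k\Big)=\pm(2n-2)Z_Q(\alpha).
\end{equation}

Put $\phi_1=\gamma$, and choose $\phi_j\in G^{v+1-j}(\wedge^j\cL)_{n,0}$ for $2\le j\le v+1$ with $\delta\phi_j=\partial^*\phi_{j-1}$. As in Case 1, the element $\Phi=\partial^*\phi_{v+1}^Q$ is cohomologous in $\cS^{\ge2}$ to the cocycle $\pm\partial^*\gamma^Q$. Its monomials have $r$ factors and total length $2n=r+d$. If $\Phi\in D(\cS^{\ge2})$, then Lemma \ref{lem:HS} shows that $\gamma^Q=Q^*\psi$ for some $\psi\in(\cL')^\vee$. Since $Q\omega=0$, we get $\gamma^Q(\omega)=0$. As $n\ge2$, the equality \eqref{eq:euler} gives $Z_Q(\alpha)=0$.
\end{proof}

\section{A nilpotence theorem for the Chevalley--Eilenberg algebra}\label{sec:nil}

Let $J_\ell\subset\cS$ be the dg ideal generated by the generators of length at most $\ell$. The purpose of this section is to prove the following.

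\begin{thm}\label{thm:nil}
Suppose that $Q$ has nilpotent product. For every $\ell$ there exists $N_0\ge2$ such that the map $H(J_\ell^{N_0})\to H(J_\ell^2)$ is zero.
\end{thm}

This is modeled on the finiteness of the Toomer invariant of a finite complex \cite{fht}. That finiteness holds for reasons of degree, which are not available in the $\Z/2$-graded setting. They are replaced by the next result.

\begin{thm}[Mathew {\cite[Theorems 1.2 and 1.3]{mathew}}]\label{thm:mathew}
Let $\cS\to K$ be an augmented $\Z/2$-graded commutative dg $K$-algebra whose cohomology is finite dimensional with nilpotent augmentation ideal. Let $B$ be a commutative dg $\cS$-algebra. Then an element of $H(B)$ is nilpotent if its image in $H(B\Lo_\cS K)$ is nilpotent.
\end{thm}

Mathew considers rational $E_\infty$-rings with a unit in degree two, whose even homotopy is a noetherian ring over which the odd homotopy is finitely generated. He proves that each prime ideal of $\pi_0$ has a unique residue field, and that these residue fields detect nilpotence in all ring spectra over the given one. The statement above is the case of $\cS$ regarded as a $\Z$-graded algebra over $K[u^{\pm1}]$ with $\deg u=2$. There is then a single prime ideal, and its residue field is the augmentation.

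We use semifree modules and derived tensor products as in \cite{fht}. Recall that a free commutative extension of a dg algebra is semifree over it if the new generators are ordered so that the differential of each involves only earlier ones.

Choose a chain of sub super vector spaces
\[
\cL=I_0\supset I_1\supset\cdots\supset I_q=\textstyle\bigoplus_{j>\ell}\cL(j),\qquad\dim I_i/I_{i+1}=1,
\]
which refines the filtration by length. Brackets and $Q$ raise the length. Hence $\fn_i=\cL/I_i$ is a finite dimensional nilpotent dg Lie superalgebra, and $I_i/I_{i+1}$ is central in $\fn_{i+1}$ and annihilated by $Q$. Let $\cR_i\subset\cS$ be the cochain algebra of $\fn_i$, let $\fm_i$ be its augmentation ideal, and put $\cS_i=\cS/\fm_i\cS$. Then $\cS$ is semifree over $\cR_i$, and $J_\ell=\fm_q\cS$.

We need a convenient resolution of $K$ over $\cR_i$. Let $\cE_i$ be the algebra of polynomial differential forms on $\fn_i$. Its differential is taken to be the sum of the de Rham differential $\mathrm d$ and the derivation which extends $Q^*:\fn_i^*\to\fn_i^*$ and anticommutes with $\mathrm d$. Let $x\in\fn_i^*\otimes\fn_i$ be the tautological element. The Maurer--Cartan form
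\begin{equation}\label{eq:mc}
\theta=\sum_{j\ge0}\frac{(-\ad x)^j}{(j+1)!}\,\mathrm dx
\end{equation}
defines a map of dg algebras $\cR_i\to\cE_i$. Indeed, the Maurer--Cartan equation gives the compatibility with $\partial^*$, and the naturality of \eqref{eq:mc} under derivations gives that with $Q^*$.

\begin{lem}\label{lem:derham}
The algebra $\cE_i$ is a semifree resolution of $K$ over $\cR_i$. For every $N\ge0$, the map $H(\fm_i^{N+1}\Lo_{\cR_i}K)\to H(\fm_i^{N}\Lo_{\cR_i}K)$ is zero.
\end{lem}

\begin{proof}
The components of $\theta$ and those of $\mathrm dx$ differ by a unipotent matrix. Hence $\cE_i=\cR_i\otimes\Sym(\fn_i^*)$, and $\fm_i^N\cE_i$ consists of the forms of degree at least $N$. Ordering the coordinates by length shows that $\cE_i$ is semifree. Let $\iota$ be the contraction with the Euler vector field. Since $Q^*$ is linear, the anticommutator of $\iota$ with the total differential multiplies a monomial by its total degree in $x$ and $\mathrm dx$. As $\iota$ lowers the degree of a form by one, both statements follow.
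\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:nil}$]
Call a dg $\cS$-module $X$ {\it good} if for every $N$ there exists $N'\ge N$ such that
\[
H(\fm_q^{N'}\Lo_{\cR_q}X)\longrightarrow H(\fm_q^{N}\Lo_{\cR_q}X)
\]
is zero. Good modules are closed under quasi-isomorphisms, direct summands and extensions. Since $\fm_q^N\Lo_{\cR_q}\cS=J_\ell^N$, it suffices to show that $\cS=\cS_0$ is good. We prove by descending induction on $i$ that every dg $\cS_i$-module is good.

A dg $\cS_q$-module is annihilated by $\fm_q$. As an $\cR_q$-module it is therefore quasi-isomorphic to a sum of copies of $K$ and $\Pi K$, and it is good by Lemma \ref{lem:derham}.

Assume the claim for $i+1$ and let $X$ be a dg $\cS_i$-module. Choose a homogeneous $y\in\fn_{i+1}^*$ which is non-zero on $I_i/I_{i+1}$, and let $w$ be the corresponding generator of $\cR_{i+1}$. Then $Dw\in\fm_i$, so that $w$ is a cocycle in $\cS_i$ and $\cS_{i+1}=\cS_i/(w)$. If $w$ is odd, then $wX$ and $X/wX$ are $\cS_{i+1}$-modules, and $X$ is good.

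Let $w$ be even. We have $\cR_{i+1}/\fm_i\cR_{i+1}=K[w]$, and we put
\[
\cF=K[w]\otimes_{\cR_{i+1}}\cE_{i+1}=\cE_{i+1}/\fm_i\cE_{i+1}.
\]
The ideal $\fm_i\cE_{i+1}$ is generated by $\mathrm d(\fn_i^*)$. Since $I_i/I_{i+1}$ is central, \eqref{eq:mc} shows that $w=\mathrm dy$ modulo this ideal. Therefore $\cF=\Sym(P)$ as a dg algebra, where $P$ is the complex $\fn_{i+1}^*\oplus Kw$ with the differential
\[
y\mapsto Q^*y+w,\qquad y'\mapsto Q^*y'\quad(y'\in\fn_i^*),\qquad w\mapsto0 .
\]

(Case 1) Suppose that $w$ is exact in $P$. The map from $K[w]$ to $\cS_i\Lo_\cS K$ factors through $K[w]\Lo_{\cR_{i+1}}K=\cF$. Hence the class of $w$ is zero in $H(\cS_i\Lo_\cS K)$. By Lemma \ref{lem:HS} and the assumption on $Q$, Theorem \ref{thm:mathew} applies, and some power $w^p$ is exact in $\cS_i$.

We may assume that $X$ is semifree over $\cS_i$. Then multiplication by $w^p$ on $X$ is injective and null-homotopic, so $X/w^pX$ is quasi-isomorphic to $X\oplus\Pi X$. But $X/w^pX$ is an iterated extension of $p$ modules over $\cS_{i+1}$. Hence $X$ is good.

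(Case 2) Suppose that $w$ is not exact in $P$. Then $P=Kw\oplus P'$ as complexes, so that $X$ is a direct summand of the dg $\cS$-module
\[
X\otimes_{\cR_{i+1}}\cE_{i+1}=X\otimes_{K[w]}\cF=X\otimes\Sym(P').
\]
Let $X'\to X$ be a semifree resolution over $\cS$. Both $X'$ and $\cE_{i+1}$ are semifree over $\cR_{i+1}$. Thus we have quasi-isomorphisms of $\cS$-modules
\[
X\otimes_{\cR_{i+1}}\cE_{i+1}\longleftarrow X'\otimes_{\cR_{i+1}}\cE_{i+1}\longrightarrow X'\otimes_{\cR_{i+1}}K .
\]
The last term is an $\cS_{i+1}$-module. Hence $X$ is good, and the induction is complete.
\end{proof}

\section{Application to Kontsevich's characteristic classes}\label{sec:appl}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Take $N_0$ as in Theorem \ref{thm:nil} and put $N=N_0+1$. Let $\alpha\in H_d(\Gamma_{n,s})$ with $2n+s\ge(1+1/\ell)d+N$, and let $a\in V^{\otimes s}$ be a product of homogeneous vectors. Consider the cocycle $\Phi$ of Proposition \ref{prop:Phi}. A monomial with $r$ factors and total length $r+d$ has at most $d/\ell$ factors of length greater than $\ell$. The number of its other factors is therefore at least
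\[
r-\frac d\ell\ \ge\ 2n+s-1-\Big(1+\frac1\ell\Big)d\ \ge\ N_0 .
\]
Thus $\Phi\in J_\ell^{N_0}$. By Theorem \ref{thm:nil} we have $\Phi\in D(J_\ell^2)\subset D(\cS^{\ge2})$, and so $Z_Q(\alpha)(a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:glue}$]
Let $\alpha\in G^v_{n,s+2}$ be a cocycle, so that $v\ge1$ and its homological degree is $d=2n+s-v$. Fix $a\in V^{\otimes s}$ of pure parity and define an endomorphism $C$ of $V$ by
\[
\mu(Cx,x')=Z_Q(\alpha)(a\otimes x\otimes x').
\]
Glue $k$ copies of $\alpha$ in a chain along the last two leaves. We obtain a class $\alpha_k\in H_{kd}(\Gamma_{kn,ks+2})$ with
\[
Z_Q(\alpha_k)(a^{\otimes k}\otimes x\otimes x')=\pm\mu(C^kx,x')
\]
for homogeneous $x,x'$. For $\ell=d+1$ we have
\[
(2kn+ks+2)-\Big(1+\frac1\ell\Big)kd=2+k\Big(v-\frac d{d+1}\Big),
\]
which tends to infinity with $k$. By Theorem \ref{thm:main}, $C$ is nilpotent. The case $s=0$ is (i). The value of $Z_Q$ on the self-gluing of $\alpha$, evaluated at $a$, is the supertrace of $C$ up to sign. This proves (ii).

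For (iii), recall Morita's construction \cite{m06}. The projection onto $\fh(1)=\wedge^3V$ and the traces $\fh(2k+1)\to\Sym^{2k+1}V$ $(k\ge1)$ are $1$-cocycles of $\fh^+$. One of them is placed at each vertex of a connected graph whose valences are odd and at least three, and their cup product is contracted along the edges. Such a graph contains a cycle. Cutting an edge of the cycle leaves the graph connected, so the class is a self-gluing and (ii) applies.
\end{proof}

\section{An algebra with non-trivial traces}\label{sec:example}

For a super vector space $U$, let $\cL(U)$ be the free Lie superalgebra and $\widehat T(U)$ the completed tensor algebra on $U$. The trace map $\tr_k$ of Morita \cite{m93} sends a derivation of $\cL(U)$ of degree $k$ to the image in $\Sym^kU$ of the supertrace of its matrix of Fox derivatives. It vanishes on brackets of derivations of positive degrees (see also \cite[Section 4]{mss}). Its restriction to $\fh(k)$ is a cocycle in $G^1_{1,k}$, which represents a class in $H_{k-1}(\Gamma_{1,k})$ by \eqref{eq:kont}. The value of $Z_Q$ on this class is $\tr_k(Q_k)$. So we have to construct $Q$ with $\tr_k(Q_k)\ne0$ for all odd $k\ge3$.

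Put
\[
O=K[x_1,x_2,x_3],\qquad (f_1,f_2,f_3)=(x_1^4,x_2^4,x_3^2),\qquad R=O/(f_1,f_2,f_3),
\]
all in even parity. Let $U_0$ be the odd vector space with a basis $\xi_b$ indexed by the $31$ non-constant monomials $b$ of $R$, and write $\xi_i$ for $\xi_{x_i}$. The product of $R$ is dual to a quadratic differential $Q$ on $\widehat T(U_0)$, which preserves $\cL(U_0)$. Sending $\xi_b$ to zero for $\deg b\ge2$ defines a map of dg algebras
\[
\pi:\widehat T(U_0)\longrightarrow\wedge(\xi_1,\xi_2,\xi_3),
\]
where the exterior algebra has zero differential.

\begin{lem}\label{lem:fake}
There exists an odd element $S\in\widehat T(U_0)$, without terms of length less than two, such that $QS=S^2$ and $\pi(S)=c\,\xi_1\xi_2\xi_3$ with $c\ne0$.
\end{lem}

\begin{proof}
Let $u\in K[[t_1,t_2,t_3]]$ be the solution of $u-t_1t_3^2u^2=t_2$ with $u(0)=0$, and put
\[
B=\begin{pmatrix}c_1&x_3&-x_2\\-x_3&c_2&x_1\\x_2&-x_1&c_3\end{pmatrix},\qquad
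c_3=t_3,\quad c_2=ux_2^2,\quad c_1=t_1(x_1^2-c_2c_3).
\]
Then
\[
\det B=c_1(x_1^2+c_2c_3)+c_2x_2^2+c_3x_3^2=t_1f_1+t_2f_2+t_3f_3 .
\]
Let $X=O^3\oplus\Pi O^3$, and let $\Delta(t)$ be the odd operator whose two blocks are $B$ and its adjugate. Its square is $\sum t_if_i$. We give $X$ the differential $\Delta(0)$. At $t=0$ the matrix $B$ is the middle map of the Koszul complex of $x_1,x_2,x_3$, and its adjugate is $(x_ix_j)$. From the exactness of the Koszul complex we obtain
\[
\dim H(X)=1,\qquad\dim H(X\otimes_OK)=6 .
\]

Next we replace $X$ by an $R$-module, adapting the construction of Shamash and Eisenbud \cite{eisenbud}. Let $e_1,e_2,e_3$ be odd variables and let $K[t]^\vee$ be the graded dual of $K[t_1,t_2,t_3]$, on which the $t_i$ act locally nilpotently. The operator
\[
\Delta(t)+\sum_if_i\frac{\partial}{\partial e_i}-\sum_it_ie_i\qquad\text{on}\qquad Y=X\otimes\wedge(e_1,e_2,e_3)\otimes K[t]^\vee
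\]
has square zero. It makes $Y$ a dg module over the Koszul algebra $E=O\otimes\wedge(e_1,e_2,e_3)$ with $e_i\mapsto f_i$. Filter $Y$ by the sum of the degrees in its last two factors. The associated graded differential is $\Delta(0)-\sum t_ie_i$, so the inclusion $X\subset Y$ is a quasi-isomorphism. Since $E\to R$ is a quasi-isomorphism, $Y'=R\Lo_EY$ is a dg $R$-module which is quasi-isomorphic to $X$ over $O$.

Choose a contraction of $Y'$ onto its one dimensional homology, and apply the homological perturbation lemma to the twisting element $\sum_b\xi_b\otimes b$. This gives an $A_\infty$-module structure on $H(Y')$, that is, up to sign, an odd element $S$ with $QS=S^2$. It has no linear term, because nilpotent elements act by zero on a line. Thus $\pi(S)=c\,\xi_1\xi_2\xi_3$ for some $c$.

Applying $\pi$ to the perturbation formulas, we see that the Koszul complex of $x_1,x_2,x_3$ on $Y'$ is quasi-isomorphic to $\wedge(\xi_1,\xi_2,\xi_3)$ with the differential given by multiplication by $\pm\pi(S)$. If $c=0$, its homology has dimension $8$. But the Koszul complex on $Y'$ is quasi-isomorphic to that on the free module $X$, hence to $X\otimes_OK$, and its homology has dimension $6$. Therefore $c\neq0$.
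\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:example}$]
(Step 1) Let $R_1=R\otimes\wedge(\epsilon)$ with $\epsilon$ odd. As before, the $63$ non-constant monomials of $R_1$ index a basis of a super vector space $U_1\supset U_0$, and $\widehat T(U_1)$ has a quadratic differential $Q$. Let $y$ be the even generator corresponding to $\epsilon$. Sending the generators corresponding to $b\epsilon$ $(b\ne1)$ to zero gives a surjection of dg algebras
\[
\rho:\widehat T(U_1)\longrightarrow\widehat T(U_0)[[y]],
\]
where $y$ is central and closed in the target. It preserves the length, and it is a quasi-isomorphism by the K\"unneth formula for $\mathrm{Ext}_{R_1}(K,K)$. Hence its kernel is acyclic.

The substitution $\xi_b\mapsto e^{y\deg b}\xi_b$ is an automorphism of the dg algebra $\widehat T(U_0)[[y]]$. Let $S'$ be the image of $S$ under it. We lift $S'$ to a solution of $QS_1=S_1^2$. Start with any odd lift $S_1$ without terms of length less than two. The error $F=QS_1-S_1^2$ lies in $\ker\rho$ and satisfies $QF=S_1F-FS_1$. So its lowest term, of length $j\ge3$, is closed. It equals $Q\sigma$ for an odd $\sigma\in\ker\rho$ of length $j-1$, and the error of $S_1-\sigma$ begins in length greater than $j$. Passing to the limit we obtain $S_1$ with $QS_1=S_1^2$, whose image in $\wedge(\xi_1,\xi_2,\xi_3)[[y]]$ is $c\,e^{3y}\xi_1\xi_2\xi_3$.

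(Step 2) Put $U=U_1\oplus Kp$ with $p$ even. Extend $Q$ by $Qp=S_1\cdot p$, where the tensor algebra acts by iterated brackets. Then $Q^2p=(QS_1-S_1^2)\cdot p=0$. For $k\ge2$ the derivation $Q_k$ moves only $p$, and $\tr_k(Q_k)$ is the image of the length $k$ part of $S_1$. For $k\geq 3$ it contains the term
\[
c\,\frac{(3y)^{k-3}}{(k-3)!}\,\xi_1\xi_2\xi_3 ,
\]
so it is not zero.

(Step 3) Let $V=U\oplus U^*$ with its standard symplectic form. It has dimension $128$. A derivation $\Theta$ of $\cL(U)$ extends uniquely to a symplectic derivation $\widetilde\Theta$ of $\cL(V)$ which preserves the degree in $U^*$, and $\Theta\mapsto\widetilde\Theta$ preserves brackets. The Fox matrix of $\widetilde\Theta$ is block triangular. One diagonal block is the Fox matrix of $\Theta$, and the other is its negative transpose with the antipode applied to the entries. The antipode acts on $\Sym^k$ by $(-1)^k$. Hence $\tr_k\widetilde\Theta=2\tr_k\Theta$ for odd $k$.

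It follows that $\widetilde Q$ is a cyclic $C_\infty$-algebra with $\tr_k(\widetilde Q_k)\ne0$ for all odd $k\ge3$. Its underlying algebra is the square-zero extension of a nilpotent algebra by the dual module, so it is nilpotent.
\end{proof}

\begin{remark}
The traces vanish on a derivation which sends each generator to an expression in the preceding ones, and their vanishing is invariant under automorphisms of the completed free Lie algebra. So $\widetilde Q$ is not triangular in any coordinates. The source of this is that the differential module $X$ admits no flag in the sense of Avramov, Buchweitz and Iyengar \cite{abi}.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

\begin{remark}\label{rem:unit}
The statements about $s=0$ extend to two further kinds of algebras. First, we may adjoin to $Q$ a unit and a dual top class. This adds a hyperbolic pair $\tau,z$ to $V$, and adds to $Q$ a term of weight one for the symplectic scaling $\tau\mapsto t\tau$, $z\mapsto t^{-1}z$. Hence the characteristic classes are unchanged. Secondly, $Z_Q$ is additive for orthogonal direct sums, since our graphs are connected. A summand with $Q=Q_1$, that is, an ordinary Frobenius algebra, contributes only in degree $d=0$. We do not know whether the vanishing in positive degrees holds for all algebras with idempotents.
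\end{remark}

\begin{remark}
For an algebra with nilpotent product, a non-zero characteristic class in $H^d(\Out F_n)$ must have $2n-d=o(n)$ and must annihilate all self-glued classes. Its degree $d$ must also be even, because $Q$ is odd. We know of no example. Theorem \ref{thm:example} shows that a proof of complete vanishing for $s=0$ could not extend to graphs with leaves.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abi} L.~L.~Avramov, R.-O.~Buchweitz, S.~Iyengar, \textit{Class and rank of differential modules}, Invent. Math. 169 (2007).

\bibitem{bz} A.~Bianchi, A.~Y.~Zhang, \textit{Universal property of graph cobordisms}, arXiv:2601.03766.

\bibitem{bv} M.~Borinsky, K.~Vogtmann, \textit{The Euler characteristic of the moduli space of graphs}, Adv. Math. 432 (2023).

\bibitem{chkv} J.~Conant, A.~Hatcher, M.~Kassabov, K.~Vogtmann, \textit{Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. 91 (2016).

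\bibitem{ckv1} J.~Conant, M.~Kassabov, K.~Vogtmann, \textit{Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\Out(F_n)$ and $\Aut(F_n)$}, J. Topol. 6 (2013).

\bibitem{ckv2} J.~Conant, M.~Kassabov, K.~Vogtmann, \textit{Higher hairy graph homology}, Geom. Dedicata 176 (2015).

\bibitem{cv} J.~Conant, K.~Vogtmann, \textit{On a theorem of Kontsevich}, Algebr. Geom. Topol. 3 (2003).

\bibitem{eisenbud} D.~Eisenbud, \textit{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem{fht} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, \textit{Rational Homotopy Theory}, Springer, 2001.

\bibitem{galatius} S.~Galatius, \textit{Stable homology of automorphism groups of free groups}, Ann. of Math. 173 (2011).

\bibitem{gvw} M.~Grego, T.~V\'itek, T.~Willwacher, \textit{The homology of $\Out(F_8)$ and $\Aut(F_7)$}, arXiv:2609.30872.

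\bibitem{hl1} A.~Hamilton, A.~Lazarev, \textit{Characteristic classes of $A_\infty$-algebras}, arXiv:math/0608395.

\bibitem{hl2} A.~Hamilton, A.~Lazarev, \textit{Symplectic $C_\infty$-algebras}, arXiv:0707.3951.

\bibitem{hv1} A.~Hatcher, K.~Vogtmann, \textit{Cerf theory for graphs}, J. London Math. Soc. 58 (1998).

\bibitem{hv2} A.~Hatcher, K.~Vogtmann, \textit{Rational homology of $\Aut(F_n)$}, Math. Res. Lett. 5 (1998).

\bibitem{igusa} K.~Igusa, \textit{Graph cohomology and Kontsevich cycles}, Topology 43 (2004).

\bibitem{k1} M.~Kontsevich, \textit{Formal (non)commutative symplectic geometry}, The Gel'fand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.

\bibitem{k2} M.~Kontsevich, \textit{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol.~II, Birkh\"auser, 1994.

\bibitem{mathew} A.~Mathew, \textit{Residue fields for a class of rational $\mathbf{E}_\infty$-rings and applications}, J. Pure Appl. Algebra 221 (2017), arXiv:1406.4947.

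\bibitem{mondello} G.~Mondello, \textit{Combinatorial classes on $\overline{\mathcal M}_{g,n}$ are tautological}, Int. Math. Res. Not. (2004).

\bibitem{m93} S.~Morita, \textit{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. 70 (1993).

\bibitem{m06} S.~Morita, \textit{Cohomological structure of the mapping class group and beyond}, arXiv:math/0507308.

\bibitem{mss} S.~Morita, T.~Sakasai, M.~Suzuki, \textit{Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra}, Duke Math. J. 162 (2013).

\end{thebibliography}

\end{document}
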